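\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,mathtools}
\usepackage[a4paper,textwidth=158mm,textheight=235mm,centering]{geometry}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue,urlcolor=blue]{hyperref}
\numberwithin{equation}{section}
\renewcommand{\paragraph}[1]{%
  \par\addvspace{.6\baselineskip}\noindent
  {\normalfont\itshape #1}\enspace\ignorespaces}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\ii}{\mathrm i}
\newcommand{\e}{\mathrm e}
\newcommand{\dd}{\,\mathrm d}
\newcommand{\Rea}{\operatorname{Re}}
\newcommand{\diver}{\operatorname{div}}
\newcommand{\sech}{\operatorname{sech}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\jx}{\langle x\rangle}
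\newcommand{\loc}{\mathrm{loc}}
\newcommand{\eps}{\varepsilon}
\newcommand{\E}{\mathcal E}
\newcommand{\F}{\mathcal F}
\newcommand{\M}{\mathcal M}
\newcommand{\U}{\mathcal U}
\newcommand{\X}{\mathcal X}
\title[A short proof of stable Zakharov blow-up]{A short proof of the
stability of self-similar blow-up for the two-dimensional Zakharov system}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
Ghoul, Liu and Masmoudi proved that the Glangetas--Merle blow-up
solutions of the planar Zakharov system with small parameter are
asymptotically stable in the energy space. We give a short proof
without computer assistance. The mass carried by the instantaneous
Schr\"odinger ground state is an adiabatic invariant, and it selects
the final profile. The energy relative to that profile contracts over
long intervals of wave time, by a virial identity for the wave and the
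RAGE theorem for the Schr\"odinger radiation. The argument gives every
decay exponent below $1/2$ and allows any initial scale.
\end{abstract}
\maketitle

\section{Introduction}

\subsection{Background and self-similar blow-up solutions}

The Zakharov system on the plane,
\begin{equation}\label{eq:physical}
 \ii\psi_t+\Delta\psi=n\psi,\qquad n_t=-\diver v,\qquad
 v_t=-c_0^2\nabla(n+|\psi|^2),
\end{equation}
couples a complex Langmuir envelope $\psi$ to a real ion density $n$
and velocity $v$, with sound speed $c_0>0$ \cite{Z}. We work in the
energy space $H^1\times L^2\times L^2$ and write $\|\cdot\|$ for the
norm of $L^2(\R^2)$.

\paragraph{Self-similar collapse.}
The self-similar ansatz for \eqref{eq:physical} goes back to Zakharov
and Shur \cite{ZS}, and the simulations in \cite{LPSSW} indicated that
it attracts nonradial data. Glangetas and Merle \cite{GM} constructed
the profiles. Merle \cite{MerleRate} showed that no finite-energy
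solution blows up more slowly. The survey \cite[Remark~2.3]{CCS} lists
stability as an open question.

\paragraph{The stability theorem.}
Ghoul, Liu and Masmoudi \cite{GLM} answered this question for profiles
close to the NLS ground state. We know of no other proof. They build a
corrected energy that decreases at every instant. This requires
coercivity of several dissipation forms, three of which are verified by
interval arithmetic. It also requires a modulation equation for the
profile parameter, and hence differentiability of the branch. We ask
only that the energy decrease over long intervals, and we keep the
parameter fixed. None of those ingredients is then needed.

\paragraph{Exact self-similar solutions.}
Let $Q$ be the positive radial solution of $-\Delta Q+Q=Q^3$ in $H^1$,
and let $D=2+y\cdot\nabla$, acting componentwise on vectors. For small
$a>0$, the Glangetas--Merle profile is a radial solution close to
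$(Q,-Q^2)$ of
\begin{equation}\label{eq:profile}
 (-\Delta+1+N_a)P_a=0,\qquad \nabla(N_a+P_a^2)=a^2D(yN_a).
\end{equation}
Put $V_a=-ayN_a$ and $Q_{a,\beta}=P_a\e^{-\ii\beta|y|^2/4}$. Given
$a_0$, $\lambda_0>0$, $\gamma_0\in\R$ and $x_0\in\R^2$, an exact
solution of \eqref{eq:physical} is
\begin{equation}\label{eq:exact}
 (\psi^\star,n^\star,v^\star)(t,x)=
 \Bigl(\frac{\e^{\ii\gamma^\star}}{\lambda^\star}
        Q_{a_0,c_0a_0\lambda^\star},\
       \frac{N_{a_0}}{(\lambda^\star)^2},\
       \frac{c_0V_{a_0}}{(\lambda^\star)^2}\Bigr)
 \Bigl(\frac{x-x_0}{\lambda^\star}\Bigr),
\end{equation}
where $\lambda^\star=\lambda_0-c_0a_0t$,
$\partial_t\gamma^\star=(\lambda^\star)^{-2}$ and
$\gamma^\star(0)=\gamma_0$.

\subsection{Main theorem}

As in \cite{GLM}, set
$\|u\|_\loc^2=\|\nabla u\|^2+\int\e^{-|y|}|u|^2\dd y$.

\begin{theorem}[Asymptotic stability]\label{thm:main}
Let $0<\sigma<1/2$. There is $a_*>0$, depending only on $\sigma$, such
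that the following holds for all $c_0>0$, $a_0\in(0,a_*)$,
$\lambda_0>0$, $\gamma_0\in\R$, $x_0\in\R^2$ and $\eta>0$. If
$\delta_0>0$ is small enough, every solution of \eqref{eq:physical}
with
\[
 \|\psi(0)-\psi^\star(0)\|_{H^1}+\|n(0)-n^\star(0)\|
       +c_0^{-1}\|v(0)-v^\star(0)\|<\delta_0
\]
has a finite maximal existence time $T$ and satisfies \textup{(i)} and
\textup{(ii)}.

\textup{(i) Orbital bound.} There are $a_\infty\in(0,a_*)$ and
continuous functions $\lambda>0$, $\gamma$, $x_c$ on $[0,T)$ such that,
with $\beta=c_0a_\infty\lambda$ and $y=(x-x_c)/\lambda$, the errors
defined by
\[
 \psi=\lambda^{-1}\e^{\ii\gamma}(Q_{a_\infty,\beta}+\eps)(y),\quad
 n=\lambda^{-2}(N_{a_\infty}+\eps_n)(y),\quad
 v=\lambda^{-2}(c_0V_{a_\infty}+\eps_v)(y)
\]
obey
\[
 \sup_{0\le t<T}\bigl(\|\eps\|_{H^1}+\|\eps_n\|+c_0^{-1}\|\eps_v\|\bigr)
       +|a_\infty-a_0|<\eta .
\]

\textup{(ii) Convergence.} There is $x_\infty\in\R^2$ such that, as
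$t\uparrow T$,
\begin{gather*}
 \|\eps\|_\loc+\|\eps_n\|+c_0^{-1}\|\eps_v\|=O((T-t)^\sigma),\\
 |\lambda(t)-c_0a_\infty(T-t)|+|x_c(t)-x_\infty|=O((T-t)^{1+\sigma}).
\end{gather*}
\end{theorem}

\begin{remark}[Comparison with the original statement]
Taking $a(t)\equiv a_\infty$ gives every assertion of
\cite[Theorem~1.2]{GLM}. That paper assumes $\lambda_0$ small and
reaches the exponents $\sigma<1/50$. Our argument gives no numerical
value for $a_*$.
\end{remark}

\subsection{Outline of the proof}
\leavevmode\par

\paragraph{The adiabatic invariant.}
Following \cite{GLM}, we measure $\psi$ against the ground state $\phi$
of $-\Delta+n$ and look for decay on the wave time scale. Write
$\psi=\alpha\phi+z$ with $z\perp\phi$. On that time scale the potential
varies slowly, so the adiabatic theorem \cite{KatoAd} shows that
$m=|\alpha|^2$ is constant up to $O(\lambda)$. The same mechanism is
used for the Landau--Pekar equations in \cite{FG,LRSS}. We allow errors
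of size $O(\lambda)$ throughout. This is why the quadratic phase plays
no role and no energy corrections appear.

\paragraph{The relative energy.}
The energy $E$ relative to a fixed profile differs from the conserved
Hamiltonian by a multiple of $m-\|P_a\|^2$ and by a linear functional of
the wave error. Only that linear functional has to be differentiated,
which can be done directly for energy solutions. To leading order, the
rescaled energy then has derivative $-a(2E+\F)$ in wave time, apart
from a localized term quadratic in $z$. Here $\F$ is a compact
quadratic form in the wave error.

\paragraph{Averaging.}
We do not study the sign of $2E+\F$. A virial identity shows that the
time average of $\F$ is at least $-E$, up to a small error. The
multipliers are the linearization of Merle's localized virial
\cite{MerleVirial} and the equipartition multiplier, and their
combination is related to the virial of \cite{GNW}. The localized term
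in $z$ has a small average by the RAGE theorem. This way of using RAGE
on successive time intervals resembles \cite{CKRZ}.

\paragraph{Closure.}
The energy therefore contracts on each interval
(Proposition~\ref{prop:window}). A first iteration traps the solution
and produces a limit $m_\infty$. A second iteration, relative to the
profile of mass $m_\infty$, gives the rates.

\section{Notation and preliminary estimates}

\subsection{Rescaling and cited results}

Put $A_n=-\Delta+n$ and $q_n(u)=\int|\nabla u|^2+n|u|^2$. In terms of
the time $c_0t$ and the velocity $v/c_0$, system \eqref{eq:physical} is
the case $\hbar=c_0$ of
\begin{equation}\label{eq:Z}
 \ii\hbar\psi_t=A_n\psi,\qquad n_t=-\diver v,\qquad
 v_t=-\nabla(n+|\psi|^2).
\end{equation}
The divergence-free part of $v$ is constant in time and does not affect
the other unknowns. We take $v$ curl-free until the end of
Section~\ref{sec:closure}. The map
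\begin{equation}\label{eq:scaling}
 (\psi,n,v)\longmapsto
 (\kappa\psi,\kappa^2n,\kappa^2v)(t_0+\kappa t,x_0+\kappa x)
\end{equation}
preserves \eqref{eq:Z} and replaces $\hbar$ by $\kappa\hbar$.

We write $\pair uw=\int u\bar w$, and $(u,w)$ for real functions or
fields. Set $N_0=-Q^2$, $A_0=A_{N_0}$, $q_0=q_{N_0}$,
$\Lambda=1+x\cdot\nabla$, and
\[
 \|u\|_w=\|\jx^{-3/2}u\|,\qquad \Sigma=\{u:\e^{\jx/2}u\in H^2\}.
\]
The symbol $C^kH^j$ denotes $C^k$ functions of time with values in
$H^j$. In two dimensions the following products are bounded:
\begin{equation}\label{eq:products}
 H^2\cdot H^j\subset H^j\ (|j|\le2),\quad
 L^2\cdot H^j\subset H^{j-2}\ (0\le j\le2),\quad
 H^1\cdot H^{-1}\subset H^{-2}.
\end{equation}

Besides standard perturbation theory, we use four published results.
\begin{enumerate}
\item[(R1)] System \eqref{eq:Z} is locally well posed in the energy
space. The lifespan is bounded below on bounded sets, and the solution
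depends continuously on the data. The mass $\|\psi\|^2$ and the
Hamiltonian $\mathcal H=q_n(\psi)+\frac12\|n\|^2+\frac12\|v\|^2$ are
conserved \cite{BC,GTV,Sanwal}.
\item[(R2)] $Q'<0$ for $r>0$, and $Q'/Q\to-1$ at infinity. The operator
$L_+=-\Delta+1-3Q^2$ is nonnegative on $Q^\perp$, and its kernel is
spanned by $\partial_1Q$ and $\partial_2Q$ \cite{Weinstein,Kwong}.
\item[(R3)] For small $a>0$, \eqref{eq:profile} has a smooth radial
solution with $P_a>0$, and $(P_a,N_a)\to(Q,N_0)$ in $H^1\times L^2$ as
$a\to0$. It is the only radial solution in $H^1\times L^2$ with $P>0$
and $\|P\|<2\|Q\|$ \cite{GM}; see also \cite[Section~2.2.1]{CCS}.
These sources state the divergence of the second equation.
\item[(R4)] $A_0$ has no positive eigenvalue
\cite[Theorem~XIII.58]{RS}. If a self-adjoint operator $A$ has no
eigenvalues and $e$ is a vector, then
$\sup_{\|u\|\le1}\tau^{-1}\int_0^\tau|\pair u{\e^{\ii sA}e}|^2\dd s\to0$
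as $\tau\to\infty$ (RAGE theorem, \cite[Theorem~XI.115]{RS}).
\end{enumerate}

\subsection{Spectral estimates, ground states and profiles}

Let $S_0$ be the inverse of $A_0+1$ on $Q^\perp$, extended by zero on
$Q$. On real $L^2$ define
\[
 Kf=2QS_0(Qf),\qquad B=1-K .
\]
The operator $K$ is symmetric and bounded from $L^2$ to $\Sigma$, hence
compact on $L^2$. The next statements also occur in \cite{GLM}. We
prove them in Appendix~\ref{app:spectral}, by a different method for
part (ii).

\begin{proposition}[Spectral estimates]\label{prop:spectral}
\textup{(i)} For $u\in H^1$,
$\|\jx^{-5/4}u\|\le C(\|\nabla u\|+|\pair uQ|)$.

\textup{(ii)} For $u\in H^1$ with $u\perp Q$,
$q_0(u)\ge c\|\nabla u\|^2$.

\textup{(iii)} $B\ge0$, and $\ker B$ is spanned by $DN_0$,
$\partial_1N_0$ and $\partial_2N_0$.
\end{proposition}

By (ii), the only negative spectrum of $A_0$ is the simple eigenvalue
$-1$. By \eqref{eq:products} and \cite[Chapter~VII]{Kato}, there is a
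ball $\U$ in real $L^2$, centered at $N_0$, with the following
properties. For $n\in\U$, the lowest eigenvalue $\mu(n)$ of $A_n$ is
simple, and the circle $|\zeta+1|=1/2$ separates it uniformly from the
rest of the spectrum. Let $\phi(n)>0$ be the normalized eigenfunction,
and let $S_n$ be the inverse of $A_n-\mu$ on $\phi^\perp$, extended by
zero. The maps
\[
 \mu:\U\to\R,\qquad \phi:\U\to\Sigma,\qquad
 S:\U\to\mathcal L(H^{j-2},H^j)\quad(j=0,1,2)
\]
are smooth, with bounded derivatives up to order three, and
\begin{equation}\label{eq:derivatives}
 d\mu[f]=(f,\phi^2),\qquad d\phi[f]=-S_n(f\phi).
\end{equation}
The weight comes from the implicit function theorem in
$\Sigma\times\R$. Indeed, the linearization
$(u,\nu)\mapsto((A_0+1)u-\nu Q,(u,Q))$ is an injective compact
perturbation of the isomorphism $(1-\Delta)\oplus1$ onto
$\e^{-\jx/2}L^2\times\R$. Since $\phi$ minimizes $q_n$ among its
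normalized dilates about any point $\xi$, we also have
\begin{equation}\label{eq:gs-virial}
 (n,(x-\xi)\cdot\nabla\phi^2)=-2\mu(n).
\end{equation}

Put $M_a=\|P_a\|^2$, $G_a=P_a^2$ and $W_a=N_a+G_a$. Positivity of $P_a$
gives, for small $a$,
\begin{equation}\label{eq:profile-gs}
 \mu(N_a)=-1,\qquad P_a=\sqrt{M_a}\,\phi(N_a).
\end{equation}
In particular $P_a\to Q$ in $\Sigma$ as $a\to0$. The following bounds
are proved in Appendix~\ref{app:profile}.

\begin{proposition}[Profile estimates]\label{prop:profile}
For small $a>0$,
\begin{equation}\label{eq:W}
 |W_a|+\jx|\nabla W_a|\le Ca^2\jx^{-3},\qquad |DN_a|\le C\jx^{-3},
\end{equation}
and $a\mapsto(P_a,N_a,V_a)$ is continuous into
$\Sigma\times L^2\times L^2$.
\end{proposition}

Since $N_a=W_a-G_a$, it follows that
\begin{equation}\label{eq:N-conv}
 \|\jx^3(N_a-N_0)\|_\infty+\|\jx^2\nabla(N_a-N_0)\|\to0
                                      \qquad(a\to0).
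\end{equation}

\section{Modulation and adiabatic estimates}

\subsection{Choice of parameters}

Let $\mathcal O\subset L^2$ be the open set of all translates and
rescalings, as in \eqref{eq:scaling}, of elements of $\U$. For a state
with $n\in\mathcal O$, write $\phi=\phi(n)$ and define
\[
 \lambda=|\mu(n)|^{-1/2},\quad \xi=\int x\phi^2,\quad
 \alpha=\pair\psi\phi,\quad m=|\alpha|^2,\quad z=\psi-\alpha\phi .
\]
Thus $\|z\|^2=\|\psi\|^2-m$. For a function or field $F(y)$, let
$F^*(x)=\lambda^{-2}F((x-\xi)/\lambda)$. The errors relative to the
profile with parameter $a$ are
\[
 f=n-N_a^*,\qquad g=v-V_a^* .
\]
The field $g$ is curl-free, because $V_a$ is radial. Define
\begin{gather*}
 E=\tfrac12\|f\|^2+\tfrac12\|g\|^2-(G_a^*,f)+q_n(z),\\
 \E_a=\lambda^2E,\qquad d_a=\lambda(\|f\|+\|g\|+\|\nabla z\|).
\end{gather*}
The quantities $m$, $\|z\|$, $d_a$, $\E_a$, $\hbar\lambda$,
$\dot\lambda$ and $\dot\xi$ are invariant under \eqref{eq:scaling}.
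By \eqref{eq:profile-gs},
\begin{equation}\label{eq:same}
 \mu(N_a^*)=\mu(n),\qquad \xi(N_a^*)=\xi(n),\qquad
 G_a^*=M_a\phi(N_a^*)^2.
\end{equation}

\subsection{Adiabatic invariance}

On a given time interval, let $\X=C^0H^{-1}\cap C^1H^{-2}$.

\begin{lemma}[Adiabatic estimate]\label{lem:adiabatic}
Let $(\psi,n,v)$ solve \eqref{eq:Z} on $[0,t_*]$, with $n\in\U$ and
$\|\psi\|_{H^1}+\|v\|\le C_1$. Then $\phi$ is bounded in $C^1H^1$, with
$\phi_t=S_n(\phi\diver v)$, and multiplication by $\phi$ is bounded on
$\X$. For real $\varphi\in\X$ and $t\le t_*$,
\begin{equation}\label{eq:adiabatic}
 \Bigl|\int_0^t\bar\alpha\pair z\varphi\dd s\Bigr|
       \le C(1+t)\hbar\|\varphi\|_\X,\qquad
 |m(t)-m(0)|\le C(1+t)\hbar .
\end{equation}
All bounds depend only on $C_1$.
\end{lemma}

\begin{proof}
\paragraph{Time regularity.}
Since $n_t=-\diver v$ and $n_{tt}=\Delta(n+|\psi|^2)$, the function
$n_t$ is bounded in $\X$ independently of $\hbar$. For $|\zeta+1|=1/2$,
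the resolvent $R=(A_n-\zeta)^{-1}$ satisfies
\[
 R(t')-R(t)=-R(t')\,(n(t')-n(t))\,R(t).
\]
By \eqref{eq:products}, $R$ is therefore $C^1$ in time with values in
$\mathcal L(L^2,H^1)$ and in $\mathcal L(H^{-1},L^2)$. The Riesz
formula for the eigenprojection gives $\phi\in C^1H^1$. Differentiating
$A_n\phi=\mu\phi$ gives $\dot\mu=(n_t,\phi^2)$ and
$\phi_t=-S_n(n_t\phi)$. The operator
$S_n=\frac1{2\pi\ii}\oint R\,(\zeta-\mu)^{-1}\dd\zeta$ has the same
time regularity as $R$. By \eqref{eq:products} and the product rule,
multiplication by $\phi$ is bounded on $\X$, and $S_n$ maps $\X$
boundedly into $C^0H^1\cap C^1L^2\subset\X$. In particular $\phi_t$ is
bounded in $\X$.

\paragraph{Integration by parts in time.}
Let $\chi=S_n\varphi$ and $\alpha_1=\pair\psi\chi$. We have
$\psi\in C^0H^1\cap C^1H^{-1}$ and
$\pair\psi{(A_n-\mu)\chi}=\pair z\varphi$. Hence
\[
 \hbar\dot\alpha=-\ii\mu\alpha+\hbar\pair\psi{\phi_t},\qquad
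 \hbar\dot\alpha_1=-\ii\mu\alpha_1-\ii\pair z\varphi
                                      +\hbar\pair\psi{\chi_t}.
\]
The terms in $\mu$ cancel in the derivative of $\bar\alpha\alpha_1$:
\[
 \hbar\frac{\mathrm d}{\mathrm dt}(\bar\alpha\alpha_1)
       =-\ii\bar\alpha\pair z\varphi+O(\hbar\|\varphi\|_\X).
\]
Integration gives the first bound. Since $(\phi,\phi_t)=0$, we have
$\dot m=2\Rea\bar\alpha\pair z{\phi_t}$. The second bound is thus the
case $\varphi=\phi_t$.
\end{proof}

\subsection{Coercivity and modulation equations}

Set
\[
 \omega=a+|\lambda-1|+|\xi|+d_a+\|z\|.
\]
As $\omega\to0$, both $n$ and $N_a^*$ tend to $N_0$ in $L^2$, and
$\|\jx^3(N_a^*-N_0)\|_\infty\to0$ by \eqref{eq:N-conv}. Let $z^\perp$
be the orthogonal projection of $z$ onto $Q^\perp$.

\begin{lemma}[Expansions]\label{lem:expansion}
As $\omega\to0$,
\begin{gather}
 \|M_a\phi^2-G_a^*+Kf\|_\Sigma=o(d_a),\qquad
 2(G_a^*,f)=(Kf,f)+o(d_a^2),\label{eq:taylor}\\
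 \|z\|_w\le Cd_a,\qquad \pair zQ=o(d_a),\label{eq:z}\\
 E=\tfrac12(Bf,f)+\tfrac12\|g\|^2+q_0(z^\perp)+o(d_a^2).
 \label{eq:E}
\end{gather}
There is an absolute constant $C_0$ such that, at any scale and center,
if $a+d_a+\|z\|$ is small, then
\begin{equation}\label{eq:coercive}
 C_0^{-2}d_a^2\le\E_a\le C_0^2d_a^2,
 \qquad |\dot\lambda+a|+|\dot\xi|\le C_0d_a .
\end{equation}
The last bound is meant along solutions of \eqref{eq:Z}.
\end{lemma}

\begin{proof}
\paragraph{The density.}
By \eqref{eq:derivatives}, the differential of $\|Q\|^2\phi^2$ at $N_0$
is $-K$. Taylor expansion of $\phi^2$ and $\mu$ at $N_a^*$, together
with \eqref{eq:same}, gives \eqref{eq:taylor}. It also gives
\[
 |d\mu(N_0)[f]|+|d\xi(N_0)[f]|=o(d_a).
\]
By dilation and translation covariance, $(d\mu,d\xi)$ at $N_0$ sends
$DN_0$ to $(-2,0)$ and $\partial_jN_0$ to $(0,-e_j)$. It is therefore
injective on $\ker B$. Since $B\ge0$ and $1-B$ is compact, we obtain
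$(Bf,f)\ge c\|f\|^2-o(d_a^2)$.

\paragraph{The radiation.}
Since $z\perp\phi$ and $\phi\to Q/\|Q\|$ in $\Sigma$, we have
$\pair zQ=o(\|z\|_w)$. Proposition~\ref{prop:spectral}(i) then gives
\eqref{eq:z}. Using $\|z\|_4^2\le C\|z\|\|\nabla z\|$,
\[
 |q_n(z)-q_0(z)|\le\|\jx^3(N_a^*-N_0)\|_\infty\|z\|_w^2
                         +\|f\|\|z\|_4^2=o(d_a^2).
\]
This proves \eqref{eq:E}. To prove \eqref{eq:coercive} we may rescale
so that $\lambda=1$ and $\xi=0$ at the time considered. The bounds on
$\E_a$ then follow from \eqref{eq:E} and
Proposition~\ref{prop:spectral}(ii).

\paragraph{The scale and center.}
By Lemma~\ref{lem:adiabatic}, $\lambda$ and $\xi$ are $C^1$, and
\[
 \dot\lambda=\tfrac12\lambda^3(v,\nabla\phi^2),\qquad
 \dot\xi_j=-2\bigl(v,\nabla(\phi\,S_n(x_j\phi))\bigr).
\]
The right-hand sides are Lipschitz functions of $(n,v)\in L^2\times L^2$
near $(N_0,0)$. At $(N_a,V_a)$ they equal $-a$, by
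\eqref{eq:gs-virial}, and $0$, by parity.
\end{proof}

\section{Time-averaged linear estimates}

\subsection{Local decay of the Schr\"odinger radiation}

\begin{lemma}[Averaged local decay]\label{lem:rage}
Fix $L,C_1>0$. Consider numbers $\delta\in(0,1]$ and solutions of
\eqref{eq:Z} on $[0,L]$ with $\|\psi\|\le C_1$ and $d_a\le C_1\delta$.
Then
\[
 \int_0^L\|z\|_w^2\dd t=o(\delta^2)\qquad\text{as}\quad
 \sup_{[0,L]}\omega+\hbar/\delta\to0 .
\]
\end{lemma}

\begin{proof}
On $Q^\perp$, the operator $A_0$ is nonnegative and has no eigenvalues,
by Proposition~\ref{prop:spectral}(ii) and (R4). Parts (i) and (ii) of
that proposition and Rellich's theorem show that
$A_0^{1/2}u\mapsto\jx^{-3/2}u$ extends to a compact operator on
$Q^\perp$. Fix $\theta>0$ and approximate this operator by one of
finite rank. We obtain finitely many $e_j\in Q^\perp$, which we may
take in the domain of $A_0^2$, such that
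\begin{equation}\label{eq:finite-rank}
 \|u\|_w^2\le\theta q_0(u)+\sum_j|\pair u{\varphi_j}|^2
 \quad\text{for }u\in H^1\cap Q^\perp,
 \qquad\varphi_j=A_0^{1/2}e_j .
\end{equation}
By (R4) we can fix $\tau$ so large that, for the same $u$,
\begin{equation}\label{eq:rage}
 \frac1\tau\int_0^\tau\sum_j|\pair u{\e^{\ii sA_0}\varphi_j}|^2\dd s
                                      \le\theta q_0(u).
\end{equation}
The function $z=\psi-\alpha\phi$ solves
\[
 \ii\hbar z_t=A_0z+(n-N_0)z
       -\ii\hbar\bigl(\pair\psi{\phi_t}\phi+\alpha\phi_t\bigr).
\]
The last term is $O(\hbar)=o(\delta)$ in $L^2$, and
\[
 \|(n-N_0)z\|_{L^1}\le\|f\|\|z\|+\|\jx^{3/2}(N_a^*-N_0)\|\|z\|_w
                                      =o(\delta).
\]
The functions $\e^{\ii sA_0}\varphi_j$ are bounded in
$H^2\subset L^2\cap L^\infty$. Duhamel's formula therefore gives
\[
 \pair{z(t+\hbar s)}{\varphi_j}
       =\pair{z^\perp(t)}{\e^{\ii sA_0}\varphi_j}+o(\delta),
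 \qquad 0\le s\le\tau .
\]
By \eqref{eq:z}, \eqref{eq:finite-rank} and \eqref{eq:rage}, the mean
of $\|z\|_w^2$ over any subinterval of length $\hbar\tau$ is at most
$(C\theta+o(1))\delta^2$, with $C$ independent of $\theta$. Cover
$[0,L]$ by at most $1+L/(\hbar\tau)$ such intervals. Since $\theta$ is
arbitrary, the lemma follows.
\end{proof}

\subsection{A virial estimate for the limiting wave system}

Given $b\in\R$ and $\nu\in\R^2$, put
\begin{equation}\label{eq:F}
 \M=bD+\nu\cdot\nabla,\qquad \F=(f,\Lambda Kf)+(g,\M(xN_0)).
\end{equation}
In the next lemma $f$ and $g$ are arbitrary real unknowns.

\begin{lemma}[Averaged virial estimate]\label{lem:virial}
For every $\theta>0$ there is $C_\theta$ with the following property.
Let $L>0$, let $f,g\in C([0,L];L^2)$ with $g$ curl-free, and let
$b,\nu$ be continuous, with $\|f\|+\|g\|+|b|+|\nu|\le1$. Suppose that
\begin{equation}\label{eq:linear}
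 f_t=-\diver g+\M N_0+r_1,\qquad g_t=-\nabla Bf+r_2,
\end{equation}
where $r=(r_1,r_2)\in C([0,L];H^{-1})$. Then
\[
 -\int_0^L\F\dd t\le\frac12\int_0^L\bigl((Bf,f)+\|g\|^2\bigr)\dd t
       +\theta L+C_\theta\Bigl(1+\int_0^L\|r\|_{H^{-1}}\dd t\Bigr).
\]
\end{lemma}

\begin{proof}
\paragraph{The multipliers.}
Set $Y=(bx+\nu)N_0$, so that
\begin{equation}\label{eq:Y}
 \M N_0=\diver Y,\qquad \M(xN_0)=x\M N_0+Y .
\end{equation}
The curl-free parts of all such fields $Y$ form a three-dimensional
subspace of $H^1$. Let $\Gamma(t)$ be the $L^2$-orthogonal projection
of $g(t)$ onto it. Then $(Y,g)=(Y,\Gamma)$. The divergence of each
element of this subspace lies in $\ker B$, so
$\|\dot\Gamma\|\le C\|r\|_{H^{-1}}$.

The functions $Kf$, $\jx\nabla Kf$, $\jx\M N_0$, $Y$ and $\Gamma$ range
over fixed compact subsets of $L^2$. Choose a radial
$\chi\in C_c^\infty$ with $0\le\chi\le1$ and
$|x\cdot\nabla\chi|\le\theta$, equal to one on so large a ball that
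\[
 \|(1-\chi)\,x\cdot\nabla Kf\|+\|(1-\chi)\,x\M N_0\|\le\theta .
\]
Put $X=\chi x$. Next let $\Pi=\mathbf 1_{[1/R,R]}(|\nabla|)$, which
tends strongly to the identity as $R\to\infty$. Take $R$ so large that
$\|(1-\Pi)u\|\le\theta/(1+\|X\|_\infty)$ for all $u$ among
$Kf$, $\nabla Kf$, $X\cdot\nabla Kf$, $\M N_0$, $X\M N_0$, $Y$ and
$\Gamma$. With $\tilde f=\Pi f$ and $\tilde g=\Pi g$, define
\[
 I=(\tilde fX,\tilde g),\qquad
 J=(\tilde f,(-\Delta)^{-1}\diver\tilde g),\qquad
 J_0=(\tilde f,(-\Delta)^{-1}\diver\Gamma).
\]
These functions are $C^1$ and bounded by a constant depending only on
$\theta$. We write $\approx$ for equality up to
$O(\theta)+O_\theta(\|r\|_{H^{-1}})$.

\paragraph{Their derivatives.}
Apply $\Pi$ to \eqref{eq:linear}. Since $\tilde g$ is curl-free,
integration by parts gives
\[
 \dot I\approx\int\Bigl(\partial_iX_j\,\tilde g_i\tilde g_j
       -\tfrac12\diver X\,|\tilde g|^2+\tfrac12\diver X\,\tilde f^2\Bigr)
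       +(\tilde f,X\cdot\Pi\nabla Kf)+(\tilde g,X\Pi\M N_0).
\]
We have $\partial_iX_j=\chi\delta_{ij}+O(\theta)$ and
$\diver X=2\chi+O(\theta)$, so the first two terms cancel up to
$O(\theta)$. By \eqref{eq:F} and \eqref{eq:Y},
\[
 \dot I\approx\int\chi\tilde f^2+\F-(Kf,f)-(Y,g).
\]
For $J$ and $J_0$, use $\tilde f_t=-\diver(\tilde g-\Pi Y)+\Pi r_1$ and
the fact that $-\nabla(-\Delta)^{-1}\diver$ is the identity on
curl-free fields. This gives
\[
 \dot J\approx\|\tilde f\|^2-(Kf,f)-\|\tilde g\|^2+(Y,g),\qquad
 \dot J_0\approx-\|\Gamma\|^2+(Y,g).
\]
The term $(Y,g)$ drops out of the combination
\[
 \dot I-\tfrac12\dot J+\tfrac32\dot J_0\approx\F
       +\int(\chi-\tfrac12)\tilde f^2-\tfrac12(Kf,f)
       +\tfrac12\|\tilde g\|^2-\tfrac32\|\Gamma\|^2 .
\]
The right-hand side is at most $\F+\frac12(Bf,f)+\frac12\|g\|^2$.
Integrate over $[0,L]$, and replace $\theta$ by a fixed small multiple
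of itself.
\end{proof}

\section{Nonlinear energy estimate}

\begin{proposition}[Contraction over one interval]\label{prop:window}
Let $0<\sigma<1/2$. There are $L,C,a_*>0$ with the following property.
Let $0<a<a_*$ and $0<\delta\le a^2$. Suppose that a solution of
\eqref{eq:Z} satisfies, at a time $t_0$,
\begin{equation}\label{eq:hyp}
 n\in\mathcal O,\qquad d_a+\|z\|\le a,\qquad\E_a\le\delta^2,\qquad
 |m-M_a|+\hbar\lambda\le a^2\delta^2 .
\end{equation}
Then it exists up to $t_1=t_0+L\lambda(t_0)$. On $[t_0,t_1]$ we have
$n\in\mathcal O$ and
\begin{equation}\label{eq:window-bounds}
 d_a+|\dot\lambda+a|+|\dot\xi|\le C\delta,\qquad
 |m-m(t_0)|\le C\hbar\lambda(t_0).
\end{equation}
Moreover,
\begin{equation}\label{eq:contraction}
 \E_a(t_1)\le\bigl(\lambda(t_1)/\lambda(t_0)\bigr)^{2\sigma}\delta^2 .
\end{equation}
\end{proposition}

\subsection{The relative energy identity}

From now on $\M$ and $\F$ are given by \eqref{eq:F} with
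$b=\dot\lambda+a$ and $\nu=\dot\xi$. Inside a starred expression,
derivatives act in $y$ before rescaling. Define
\[
 \Theta=(W_a^*,f)+(V_a^*,g).
\]

\begin{lemma}[Energy identity]\label{lem:identity}
Along a solution of \eqref{eq:Z} with $n\in\mathcal O$, and for small
$a$,
\begin{gather}
 f_t=-\diver g+\lambda^{-1}(\M N_a)^*,\qquad
 g_t=-\nabla(f+|\psi|^2-G_a^*)+\lambda^{-1}(\M V_a)^*,
 \label{eq:errors}\\
 E+\Theta=\mathcal H+\lambda^{-2}(m-M_a),\label{eq:conserved}
\end{gather}
and
\begin{equation}\label{eq:Theta}
\begin{aligned}
 \lambda\dot\Theta={}&2a(G_a^*,f)
       -a\bigl(f,(x-\xi)\cdot\nabla(M_a\phi^2-G_a^*)\bigr)\\
 &-a\bigl((DN_a)^*,|\psi|^2-M_a\phi^2\bigr)
       -((\M W_a)^*,f)-((\M V_a)^*,g).
\end{aligned}
\end{equation}
\end{lemma}

\begin{proof}
The profile equations say that
\begin{equation}\label{eq:profile-wave}
 \diver V_a=-aDN_a,\qquad\nabla W_a=-aDV_a .
\end{equation}
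For each profile $F$ we have $\lambda\partial_tF^*=(aDF-\M F)^*$, and
\eqref{eq:errors} follows. Pair the two equations in
\eqref{eq:profile-wave} with $W_a$ and $V_a$, and add. Using
\eqref{eq:gs-virial} and $(Du,u)=\|u\|^2$, we get
\begin{equation}\label{eq:zero-energy}
 0=(W_a,DN_a)+(V_a,DV_a)=\|N_a\|^2+\|V_a\|^2-2M_a .
\end{equation}
Now insert $n=N_a^*+f$ and $v=V_a^*+g$ in
$\mathcal H=\frac12\|n\|^2+\frac12\|v\|^2-m\lambda^{-2}+q_n(z)$. This
gives \eqref{eq:conserved}.

The tests $W_a^*,V_a^*$ belong to $C^0H^1\cap C^1L^2$, and $f,g$ belong
to $C^0L^2\cap C^1H^{-1}$. The product rule therefore applies to
$\Theta$ and gives
\begin{align*}
 \lambda\dot\Theta={}&((aDW_a-\M W_a)^*,f)+((aDV_a-\M V_a)^*,g)
       +((\nabla W_a)^*,g)\\
 &+((\diver V_a)^*,f+|\psi|^2-G_a^*)
       +\lambda^{-2}\bigl[(W_a,\M N_a)+(V_a,\M V_a)\bigr].
\end{align*}
The bracket vanishes by \eqref{eq:zero-energy} and parity. By
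\eqref{eq:profile-wave}, what remains is
\[
 a((DG_a)^*,f)-a((DN_a)^*,|\psi|^2-G_a^*)
                         -((\M W_a)^*,f)-((\M V_a)^*,g).
\]
Finally apply \eqref{eq:gs-virial} to $n$ and to $N_a^*$, which have
the same eigenvalue:
\[
 ((DN_a)^*,M_a\phi^2-G_a^*)
 =-(N_a^*,(x-\xi)\cdot\nabla(M_a\phi^2-G_a^*))
 =M_a(f,(x-\xi)\cdot\nabla\phi^2).
\]
Since $(DG_a)^*=2G_a^*+(x-\xi)\cdot\nabla G_a^*$, this proves
\eqref{eq:Theta}.
\end{proof}

\subsection{Bootstrap and contraction}

\begin{proof}[Proof of Proposition~\ref{prop:window}]
By \eqref{eq:scaling}, assume that $t_0=0$, $\lambda(0)=1$ and
$\xi(0)=0$. Then $\hbar\le a^2\delta^2$. The length $L$ will be chosen
in Step~3, independently of $a$. All $o(\cdot)$ terms refer to $a\to0$
with $L$ fixed, uniformly in $\delta$ and in the solution.

\paragraph{Step 1. Bootstrap assumptions.}
Consider an interval $[0,t_*]\subset[0,L]$ on which the solution exists,
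$n\in\mathcal O$, and
\begin{equation}\label{eq:bootstrap}
 d_a\le2C_0\delta,\qquad\|z\|\le2a,\qquad|\lambda-1|+|\xi|\le2aL .
\end{equation}
These bounds hold strictly at $t=0$. They imply $\omega=o(1)$, so
$n\in\U$ and the energy norm is bounded. By \eqref{eq:coercive},
\begin{equation}\label{eq:C1}
 \|f\|+\|g\|+|\dot\lambda+a|+|\dot\xi|\le C_1\delta,
\end{equation}
with $C_1$ absolute. Since $\delta\le a^2$, this improves the third
bound in \eqref{eq:bootstrap}. Lemma~\ref{lem:adiabatic} gives
$|m-m(0)|\le C(1+L)\hbar$. Hence $m-M_a=o(a\delta^2)$, and conservation
of mass improves the second bound.

\paragraph{Step 2. Variation of the energy.}
Insert in \eqref{eq:Theta} the identity
\begin{equation}\label{eq:density}
 |\psi|^2-M_a\phi^2=(m-M_a)\phi^2+2\phi\Rea(\bar\alpha z)+|z|^2 .
\end{equation}
By \eqref{eq:taylor}, the first line of \eqref{eq:Theta} equals
$a(f,\Lambda Kf)+o(a\delta^2)$. By \eqref{eq:W}, the term with $\M W_a$
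is $O(a^2\delta^2)$, and the term with $|z|^2$ is $O(a\|z\|_w^2)$. By
\eqref{eq:N-conv}, the last term equals $a(g,\M(xN_0))+o(a\delta^2)$.
Using $a(DN_a)^*=-\lambda\diver V_a^*$, we obtain
\[
 \dot\Theta=a\F+2\Rea\bar\alpha\pair z{\phi\diver V_a^*}
                         +O(a\|z\|_w^2)+o(a\delta^2).
\]
The function $\phi\diver V_a^*$ is bounded in $\X$. By
\eqref{eq:adiabatic}, the second term therefore integrates to
$O((1+L)\hbar)=o(a\delta^2)$. Now \eqref{eq:conserved} gives
\begin{equation}\label{eq:variation}
 E(t)=E(0)-a\int_0^t\F\dd s+O\Bigl(a\int_0^t\|z\|_w^2\dd s\Bigr)
                                      +o(a\delta^2).
\end{equation}
Both integrands are $O(\delta^2)$, so $E(t)=E(0)+o(\delta^2)$. With
\eqref{eq:coercive}, this improves the first bound in
\eqref{eq:bootstrap}. By continuity and (R1), the solution exists on
$[0,L]$ and satisfies \eqref{eq:bootstrap} there. This proves
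\eqref{eq:window-bounds}.

\paragraph{Step 3. Averaging.}
Lemma~\ref{lem:rage} gives $\int_0^L\|z\|_w^2\dd t=o(\delta^2)$. The
equations \eqref{eq:errors} have the form \eqref{eq:linear}, with
\[
 r_1=\lambda^{-1}(\M N_a)^*-\M N_0,\qquad
 r_2=\lambda^{-1}(\M V_a)^*-\nabla(|\psi|^2-G_a^*+Kf).
\]
By \eqref{eq:N-conv}, \eqref{eq:taylor}, \eqref{eq:density} and
$\|z\|_4^2\le Ca\delta$, we have
$\|r\|_{H^{-1}}\le C\|z\|_w+o(\delta)$. Hence
$\int_0^L\|r\|_{H^{-1}}\dd t=o(\delta)$. Also, by \eqref{eq:E},
\[
 \tfrac12(Bf,f)+\tfrac12\|g\|^2\le E(0)+o(\delta^2).
\]
Apply Lemma~\ref{lem:virial} to $(f,g,b,\nu)/(C_1\delta)$. Then
\eqref{eq:variation} gives
\[
 E(L)\le(1+aL)E(0)+aC_1^2(\theta L+C_\theta)\delta^2+o(a\delta^2).
\]
Choose $\theta$, and then $L$, so that
$C_1^2(\theta+C_\theta/L)\le\frac12-\sigma$. By \eqref{eq:C1},
$\lambda(L)=1-aL+o(a)$. Since $0\le E(0)\le\delta^2$,
\[
 \E_a(L)\le(1-aL)E(0)+(\tfrac12-\sigma)aL\delta^2+o(a\delta^2)
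       \le\bigl(1-(\tfrac12+\sigma)aL+o(a)\bigr)\delta^2 .
\]
On the other hand, $\lambda(L)^{2\sigma}=1-2\sigma aL+o(a)$. Since
$2\sigma<\frac12+\sigma$, \eqref{eq:contraction} holds for small $a$.
\end{proof}

We decrease $a_*$ so that \eqref{eq:window-bounds} also implies
\begin{equation}\label{eq:geometric}
 \dot\lambda<0,\qquad d_a\le a/2,\qquad
 \tfrac12\le\lambda(t_1)/\lambda(t_0)\le1-aL/2 .
\end{equation}

\section{Iteration and blow-up asymptotics}\label{sec:closure}

Let $(\Psi,Z,N,V)(y)=(\lambda\psi,\lambda z,\lambda^2n,\lambda^2v)
(\xi+\lambda y)$. For the exact solution with parameter $a$, our
$\lambda$ and $\xi$ are its scale and center, and $(N,V)=(N_a,V_a)$.
Since $\|Q_{a,\beta}-P_a\|_{H^1}=O(\beta)$, that solution satisfies
\begin{equation}\label{eq:exact-limit}
 |m-M_a|+\|Z\|_{H^1}+\hbar\lambda\to0
\end{equation}
at its blow-up time.

\subsection{The profile mass}

The contraction estimate shows that the mass determines the profile
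locally.

\begin{lemma}[The mass as a parameter]\label{lem:mass}
If $I\subset(0,a_*)$ is a neighborhood of $a_0$, then
$\{M_a:a\in I\}$ is a neighborhood of $M_{a_0}$.
\end{lemma}

\begin{proof}
The function $a\mapsto M_a$ is continuous, so it suffices to prove that
it is injective near $a_0$. Suppose that $a\ne a'$ are close to $a_0$
and $M_a=M_{a'}$. Consider the exact solution with parameter $a'$. By
\eqref{eq:exact-limit} and \eqref{eq:coercive}, its energy $\E_a$ tends
to a limit $\ell$ comparable to
$\|N_a-N_{a'}\|^2+\|V_a-V_{a'}\|^2$. This limit is positive, because
$V_a=-ayN_a$ and $a\ne a'$. By continuity of the branch, $\ell$ is as
small as we wish. Hence \eqref{eq:hyp} holds at all late times $t_0$,
with $\delta^2=\E_a(t_0)$. Letting $t_0$ tend to the blow-up time in
\eqref{eq:contraction} gives $\ell\le(1-aL/2)^{2\sigma}\ell$, a
contradiction.
\end{proof}

\subsection{Proof of the main theorem}

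\begin{proof}[Proof of Theorem~\ref{thm:main}]
We use the variables of \eqref{eq:Z}, with $\hbar=c_0$. Constants may
now depend on $a_0$, $c_0$ and $\lambda_0$.

\paragraph{Step 1. Initial margins.}
Fix $\delta\in(0,a_0^2/4)$ small in terms of $\eta$. By
Proposition~\ref{prop:profile}, there is a neighborhood
$I\subset(a_0/2,a_*)$ of $a_0$ on which
\[
 |a-a_0|+\|N_a-N_{a_0}\|+\|V_a-V_{a_0}\|
 +\sup_{0<\lambda\le2\lambda_0}
   \|Q_{a,c_0a\lambda}-Q_{a_0,c_0a_0\lambda}\|_{H^1}\le\delta^2 .
\]
Then fix $\rho>0$ small in terms of $\delta$ and $I$. Use
\eqref{eq:exact-limit} to choose a late time $t_0$ for the reference
solution, and then use (R1) to choose $\delta_0$. We can arrange that
the perturbed solution exists on $[0,t_0]$ with $n\in\mathcal O$, that
$\lambda$ and $(\Psi,N,V)$ stay within $\rho$ of their reference values
there, and that
\[
 d_{a_0}+\|z\|+|m-M_{a_0}|+\hbar\lambda\le\rho\qquad\text{at }t=t_0 .
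\]
In particular, $d_a(t_0)\le2\delta^2$ and $\E_a(t_0)\le\delta^2$ for
every $a\in I$.

\paragraph{Step 2. Trapping and blow-up.}
Set $t_{k+1}=t_k+L\lambda(t_k)$. We claim that \eqref{eq:hyp} holds at
every $t_k$, with parameters $(a_0,\delta)$. Suppose it holds at
$t_0,\dots,t_{k-1}$. By \eqref{eq:geometric}, the scales $\lambda(t_j)$
decrease geometrically. Summing \eqref{eq:window-bounds} and using
conservation of mass, we get
\begin{equation}\label{eq:mass-small}
 |m-M_{a_0}|+\|z\|^2+\hbar\lambda\le C\rho\qquad\text{on }[t_0,t_k].
\end{equation}
Together with \eqref{eq:contraction} and \eqref{eq:geometric}, this
proves the claim at $t_k$ if $\rho$ is small.

Thus $t_k$ increases to a finite limit $T$, and $\lambda$ decreases to
zero. Since $\|n\|=\|N\|/\lambda\to\infty$, $T$ is the maximal
existence time. Summing \eqref{eq:window-bounds} from $t_k$ onward
shows that $m$ has a limit $m_\infty$, with
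\begin{equation}\label{eq:m-limit}
 |m(t)-m_\infty|\le C\hbar\lambda(t),\qquad t_0\le t<T .
\end{equation}
By \eqref{eq:mass-small} and Lemma~\ref{lem:mass}, for small $\rho$
there is $a_\infty\in I$ with $M_{a_\infty}=m_\infty$.

\paragraph{Step 3. Rates.}
Let $a=a_\infty$ and $\delta_k=\delta(\lambda(t_k)/\lambda(t_0))^\sigma$.
By \eqref{eq:m-limit} and $2\sigma<1$,
\[
 |m(t_k)-M_a|+\hbar\lambda(t_k)\le C\rho\,\lambda(t_k)/\lambda(t_0)
                                      \le a^2\delta_k^2 .
\]
The times $t_k$ do not depend on the comparison profile. Starting from
Step~1, we can therefore apply Proposition~\ref{prop:window}
inductively at $t_k$ with parameters $(a,\delta_k)$. This gives
\begin{equation}\label{eq:rates}
 d_a+|\dot\lambda+a|+|\dot\xi|
       \le C\delta\,(\lambda/\lambda(t_0))^\sigma,\qquad t_0\le t<T .
\end{equation}
In particular $\lambda$ is comparable to $T-t$. Integration up to $T$
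shows that $\xi$ has a limit $x_\infty$ and that
\[
 |\lambda-a(T-t)|+|\xi-x_\infty|=O((T-t)^{1+\sigma}).
\]

\paragraph{Step 4. The errors and the phase.}
Take $x_c=\xi$. For $t\ge t_0$ we have $\Psi=\alpha\phi(N)+Z$, with
$\|\phi(N)-\phi(N_a)\|_\Sigma\le Cd_a$. Also $\|Z\|_\loc\le Cd_a$ by
\eqref{eq:z}. Hence $\Psi=\e^{\ii\gamma'}(Q_{a,\beta}+\eps')$ with
$\gamma'=\arg\alpha$ and
\[
 \|\eps'\|_\loc\le C(d_a+|m-M_a|+\hbar\lambda)
       \le C\delta\,(\lambda/\lambda(t_0))^\sigma,\qquad
 \|\eps'\|\le C\delta+\|z\|\le C\delta .
\]
The wave errors are bounded by \eqref{eq:rates}. For $t\le t_0$, Step~1
gives the same representation with $\gamma'=\gamma^\star$, and all
three errors are $O(\delta)$ in the energy norm.

To obtain a single continuous phase, let $\gamma$ be a continuous
argument of
\[
 \pair\Psi{Q_{a,\beta}}=\e^{\ii\gamma'}\bigl(M_a+O(\|\eps'\|_\loc)\bigr).
\]
Then $|\e^{\ii\gamma}-\e^{\ii\gamma'}|\le C\|\eps'\|_\loc$, so $\eps$
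obeys the same bounds as $\eps'$. Finally, the divergence-free part of
$v$ is constant and has norm at most $\delta_0$. It adds at most
$\lambda\delta_0$ to $c_0^{-1}\|\eps_v\|$. Returning to the original
time and velocity, and taking $\delta$ and $\delta_0$ small, we obtain
(i) and (ii).
\end{proof}

\appendix
\section{Profile estimates}\label{app:profile}

The integral representation below is the one used for the stationary
wave equation in \cite{GM,GLM}.

\begin{proof}[Proof of Proposition~\ref{prop:profile}]
Drop the index $a$ and put $R=1/a$. Since $P$ is radial and bounded in
$\Sigma$, the radial Sobolev inequality gives
$|P|+r^{1/2}|P'|\le C\e^{-r/2}$. Thus $F=r(3G+rG')$ satisfies
$|F|\le C\e^{-r/2}$. The second equation in \eqref{eq:profile} reads
\begin{equation}\label{eq:ode}
 (r^2-R^2)W'+3rW=F .
\end{equation}
The homogeneous solution $|r^2-R^2|^{-3/2}$ is singular at $r=R$.
Therefore
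\begin{align}
 |W(r)|&=|r^2-R^2|^{-3/2}
       \Bigl|\int_R^r|s^2-R^2|^{1/2}F(s)\dd s\Bigr|,\label{eq:W1}\\
 W(r)&=(r+R)^{-3/2}\int_0^1t^{1/2}(s_t+R)^{1/2}F(s_t)\dd t,
       \qquad s_t=R+t(r-R).\label{eq:W2}
\end{align}
For $r\le R/2$, \eqref{eq:W1} gives $|W|\le Ca^2\e^{-r/2}$. For
$r\ge2R$, it gives
$|W|\le Cr^{-3}\int_R^\infty s\e^{-s/2}\dd s\le Ca^2r^{-3}$. In both
regions, \eqref{eq:ode} gives
\[
 |W'|\le C(|F|+r|W|)/(r^2+R^2)\le Ca^2\langle r\rangle^{-4}.
\]
For $R/2\le r\le2R$, \eqref{eq:W2} gives $|W|\le C\e^{-R/4}$. Hence
$N=W-G$ is uniformly bounded. The equation $P''=-P'/r+(1+N)P$ then
gives $|F'|\le C\e^{-r/2}$ for $r\ge1$. Differentiating \eqref{eq:W2},
we get $|W'|\le C\e^{-R/4}$ on the same annulus. This proves the first
bound in \eqref{eq:W}. The second follows from $DN=DW-DG$.

Now let $a_k\to a>0$. The bounds just proved make
$(P_{a_k},\jx N_{a_k})$ precompact in $H^1\times L^2$. Every limit point
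gives a radial solution $(P,N)$ of \eqref{eq:profile} with parameter
$a$, close to $(Q,N_0)$. By \eqref{eq:profile-gs}, $P$ is a positive
multiple of $\phi(N)$. The uniqueness in (R3) identifies this solution
with $(P_a,N_a)$. Hence $M_a$, $N_a$ and $V_a$ are continuous, and so
is $P_a=\sqrt{M_a}\,\phi(N_a)\in\Sigma$.
\end{proof}

\section{Spectral estimates}\label{app:spectral}

Part (ii) of Proposition~\ref{prop:spectral} rests on the observation
that the metric $Q^2|\mathrm dx|^2$ has Gauss curvature greater than
$1/2$. Lichnerowicz's eigenvalue bound suggests the conclusion. Since
the metric is singular at infinity, we compare it directly with a round
sphere.

\begin{proof}[Proof of Proposition~\ref{prop:spectral}]
\paragraph{A weighted Poincar\'e inequality.}
For $0<k\le1$ and $s_0\in\R$, let
\[
 \varpi=2k^2r^{-2}\sech^2\tau,\qquad\tau=k(\log r-s_0).
\]
The unit sphere has metric
$\sech^2\tau\,(\mathrm d\tau^2+\mathrm d\vartheta^2)$ in Mercator
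coordinates, and its first nonzero eigenvalue is $2$. If $u$ is smooth
and bounded, $\nabla u\in L^2$ and $\int\varpi u=0$, it follows that
\begin{equation}\label{eq:sphere}
 \int\varpi|u|^2=2k\iint\sech^2\tau\,|u|^2\dd\tau\dd\vartheta
 \le k\iint(|u_\tau|^2+|u_\vartheta|^2)\dd\tau\dd\vartheta
 \le\|\nabla u\|^2 .
\end{equation}
For $k=1/4$ and $s_0=0$ we have $\varpi\ge c\jx^{-5/2}$. So each
$u\in C_c^\infty$ satisfies $\|\jx^{-5/4}(u-u_0)\|\le C\|\nabla u\|$ for
some constant $u_0$. Pairing $u-u_0$ with $Q$ bounds $|u_0|$ by
$C(\|\nabla u\|+|\pair uQ|)$. This proves (i), by density.

\paragraph{The curvature bound.}
The function $e=\frac12Q'^2-\frac12Q^2+\frac14Q^4$ satisfies
$e'=-Q'^2/r$ and vanishes at infinity. Hence $e>0$, so $Q(0)^2>2$ and
$Q''(0)<0$. Together with (R2), this gives $-Q'\ge4c\,rQ^3$ for some
$c>0$. Therefore
\[
 e(r)=\int_r^\infty\frac{Q'(t)^2}t\dd t
       \ge-4c\int_r^\infty Q^3Q'\dd t=cQ(r)^4 .
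\]
Regard $U=1/(rQ)$ as a function of $s=\log r$. With
$\kappa=\frac12+2c$, the equation for $Q$ gives
\[
 (\log U)_{ss}=r^2\Bigl(Q^2-1+\frac{Q'^2}{Q^2}\Bigr)
       =U^{-2}\Bigl(\frac12+\frac{2e}{Q^4}\Bigr)\ge\kappa U^{-2}.
\]
The function $U$ tends to infinity at both ends. Let $U_0=U(s_0)$ be its
minimum, and put $k=\sqrt\kappa/U_0$. The derivative of
$((\log U)_s)^2+\kappa U^{-2}$ has the sign of $s-s_0$, so
\[
 ((\log U)_s)^2+\kappa U^{-2}\ge k^2 .
\]
The left-hand side tends to $1$ as $s\to-\infty$, so $k\le1$. The same
inequality reads $U_s^2\ge k^2(U^2-U_0^2)$, and it integrates to
$U\ge U_0\cosh k(s-s_0)$. For these $k$ and $s_0$, this says that
$Q^2\le\varpi/(2\kappa)$.

\paragraph{The Schr\"odinger form.}
By density it suffices to prove (ii) for $u\in C_c^\infty+\C Q$ with
$u\perp Q$. Choose $t\in\C$ with $\int\varpi(u+tQ)=0$. Since $A_0Q=-Q$,
\eqref{eq:sphere} gives
\[
 q_0(u)-|t|^2\|Q\|^2=q_0(u+tQ)
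       \ge\Bigl(1-\frac1{2\kappa}\Bigr)\|\nabla(u+tQ)\|^2 .
\]
As $2\kappa>1$, $q_0(u)$ controls both $|t|^2$ and
$\|\nabla(u+tQ)\|^2$. This proves (ii).

\paragraph{The density form.}
For real $f\in L^2$, let $u=S_0(Qf)\in Q^\perp$. Then
$(f,Qu)=((A_0+1)u,u)$, and expanding the square gives
\[
 (Bf,f)=\|f-2Qu\|^2+2(L_+u,u)\ge0 ,
\]
by (R2). If $Bf=0$, then $f=2Qu$ and $L_+u$ is a multiple of $Q$. Since
$L_+\Lambda Q=-2Q$, (R2) places $u$ in the span of $\Lambda Q$,
$\partial_1Q$ and $\partial_2Q$. Conversely, each $u$ in this span is
orthogonal to $Q$ and has $L_+u\in\R Q$. Thus $S_0(2Q^2u)=u$, which
means $B(2Qu)=0$. Finally, $2Q\Lambda Q=-DN_0$ and
$2Q\partial_jQ=-\partial_jN_0$. This proves (iii).
\end{proof}

\end{document}
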